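\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[Full twists and geometric monodromy]{Full twists and the geometric monodromy group of a plane curve singularity}
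\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an isolated plane curve singularity, not of type $A_n$ or $D_n$, whose Milnor fiber has genus at least $5$. Portilla Cuadrado and Salter proved that its geometric monodromy group is the stabilizer of the Hamiltonian framing. We give a short proof of their theorem. Like the original, it rests on the Calderon--Salter criterion for generating a framed mapping class group. The vanishing cycles which the criterion calls for are read off from two identities, one in the braid group $B_3$ and one in $B_4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C^2\to\C$ have an isolated singularity at the origin. As the Milnor fiber $\Sigma(f)$ is carried around loops of smooth deformations of $f$, it acquires a group of mapping classes, the \emph{geometric monodromy group} $\Gamma_f\le\Mod(\Sigma(f))$. The Hamiltonian vector field $(\partial f/\partial y,-\partial f/\partial x)$ is carried along too, so that $\Gamma_f$ lies in the stabilizer $\Mod(\Sigma(f))[\phi]$ of the relative framing $\phi$ which this field defines. The purpose of this paper is to give a simple proof that there is no other constraint.

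\begin{maintheorem}[Portilla Cuadrado--Salter \cite{PCS}]\label{theorem:main}
Let $f$ be an isolated plane curve singularity which is not of type $A_n$ or $D_n$, and whose Milnor fiber has genus $g\ge5$. Then
\[
\Gamma_f=\Mod(\Sigma(f))[\phi].
\]
\end{maintheorem}

\para{Earlier proofs} A theorem of Calderon and Salter \cite{CS} reduces the problem to finding an \emph{assemblage} of vanishing cycles. This consists of a tree-like configuration filling a \emph{core} subsurface of genus at least $5$, followed by curves which attach the remaining handles one at a time. In \cite{PCS} the assemblage is found on A'Campo's model of the Milnor fiber. The order of attachment comes from an argument about planar graphs. The core, in multiplicities $3$ and $4$, comes from about a dozen cases, treated by drawing a divide and modifying it and its intersection graph.

Ferretti \cite{Fer} showed that $\Gamma_f$ can be computed from a positive braid, and applied the same criterion to positive braids in general. After a long case distinction, he recovers Theorem~\ref{theorem:main} up to finitely many exceptions.

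\para{Outline of the argument} We follow Ferretti in using positive braids. The Milnor fiber is built from a positive word, with one band for each letter, and any two copies of the same letter determine a vanishing cycle. Inserting a letter anywhere in the word is then a handle attachment of the kind allowed in an assemblage. It is therefore enough to find the core in a subword.

The simplification comes from the classical fact that the braid of a singularity contains a full twist (compare \cite{Wil}). On four strands, deleting one letter from the full twist leaves a word whose curves form the tree $\widetilde E_7$. Since the full twist is central, extra letters $\sigma_1,\sigma_2,\sigma_3$ can be moved to places where they lengthen the three legs of this tree. On three strands, two full twists and the tree $\widetilde E_8$ play the same role. The hypothesis $g\ge5$ supplies enough extra letters to reach a core of genus $5$, and the four-strand computation also covers every higher multiplicity. This is done in Sections~\ref{section:core} and~\ref{section:attach}.

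\para{What is used} The Calderon--Salter criterion (Theorem~\ref{theorem:CS}) is the one deep input, and we quote it as \cite{PCS} and \cite{Fer} do. Beyond it we use only the classical singularity theory listed in Section~\ref{section:singularity} and Garside's theorem on positive words. No result of \cite{PCS} or \cite{Fer} is assumed.

The model of the Milnor fiber in Section~\ref{section:braids} is not new. The deformation by Chebyshev polynomials is due to Gusein-Zade \cite{GZ} (see \cite{PC} for a recent extension), and the count of its critical points goes back to him and to A'Campo \cite{AC}. The associated word is that of Couture--Perron \cite{CP}. Lemma~\ref{lemma:moves} and Proposition~\ref{prop:model} are versions of Ferretti's invariance results and of his Theorem~1. We prove all of these directly, using the projection to the $x$-axis, so that the theory of divides and their links is not needed. Finding trees by deleting letters is a technique from the study of positive braid links \cite{Baa,BLL}.

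\section{Singularity theory}\label{section:singularity}

\subsection{The geometric monodromy group}
Let $\{f_s\}_{s\in V_f}$ be a versal deformation of $f$ over a small ball, and let $\Disc\subset V_f$ be the set of $s$ for which $f_s^{-1}(0)$ is singular. We always intersect fibers with a suitable small ball or polydisk in $\C^2$. Over $V_f\setminus\Disc$ they form a bundle with fiber $\Sigma(f)$, and $\Gamma_f$ is its monodromy group. A \emph{vanishing cycle} is an essential simple closed curve that shrinks to the node along some path ending at a smooth point of $\Disc$. If $f$ has $b$ branches, its Milnor number is
\begin{equation}\label{eq:mu}
\mu=b_1(\Sigma(f))=2g+b-1 .
\end{equation}

We use three standard facts. For the first two see \cite[Chapters 2 and 3]{AGV2}, and for the third see \cite{GZ} and \cite[Section 2.3]{ACPC}.
\begin{enumerate}
\item[(S1)] If $c$ is a vanishing cycle, the Dehn twist $T_c$ lies in $\Gamma_f$. The group $\Gamma_f$ permutes the vanishing cycles.
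\item[(S2)] A small deformation $F$ of $f$ has $\mu$ critical points near the origin, counted with multiplicity. Its smooth fibers $F^{-1}(\lambda)$, for $\lambda$ small, are identified with $\Sigma(f)$ up to the action of $\Gamma_f$. An essential simple closed curve which shrinks to a nondegenerate critical point as $\lambda$ varies, without meeting other critical points, is a vanishing cycle.
\item[(S3)] Singularities of the same topological type are joined by a $\mu$-constant family. Hence there is a homeomorphism of their Milnor fibers which matches their vanishing cycles.
\end{enumerate}
Recall also that a singularity of multiplicity $2$ has type $A_n$, and that one of multiplicity $3$ whose cubic part is not a cube has type $D_n$ \cite[Part II]{AGV1}.

\subsection{Real models}
Every topological type has a representative in which each branch has an injective polynomial parametrization near $t=0$ of the form
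\begin{equation}\label{eq:branch}
x=t^n,\qquad y=\sum_{d\ge n}a_dt^d,\qquad a_d\in\R .
\end{equation}
Indeed, the type is determined by the characteristic exponents of the branches and their orders of contact \cite[Chapters 4 and 5]{Wall}. Take generic coordinates and choose a Puiseux series for each branch in turn, with the greatest possible contact with one of those already chosen. Any two of the chosen series then realize the order of contact of their branches. Truncate them far out, and replace the distinct nonzero coefficients by distinct positive numbers. The invariants do not change.

For such a representative we take
\begin{equation}\label{eq:f}
f=\prod_{k=1}^m\bigl(y-\psi_k(x)\bigr),
\end{equation}
where $\psi_1,\dots,\psi_m$ are all the Puiseux roots. This is a real polynomial, and $m$ is its multiplicity. Let $N$ be the order at $x=0$ of the discriminant $\prod_{k\ne l}(\psi_k-\psi_l)$, and fix a small closed disk $D$ about $0$ which contains no other zero of the discriminant. As $f(0,y)=y^m$, the Milnor fibers can be cut out by the single condition $x\in D$.

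\section{Positive braids}\label{section:braids}

In this section we describe $\Sigma(f)$, together with a supply of vanishing cycles, in terms of a positive word. A \emph{word on $m$ strands} will mean a positive word in the generators $\sigma_1,\dots,\sigma_{m-1}$ of $B_m$ in which every generator occurs. We write $\Delta_m$ for the half twist. The full twist $\Delta_m^2=(\sigma_1\cdots\sigma_{m-1})^m$ is central.

\subsection{The surface of a word}

\begin{construction}
Let $\beta$ be a word on $m$ strands. The ribbon graph $K(\beta)$ has vertices $1,\dots,m$, and one edge from $j$ to $j+1$ for each occurrence of $\sigma_j$. These edges form the $j$th \emph{column}. At each vertex, the edges are cyclically ordered as in $\beta$. Let $S(\beta)$ be the oriented surface obtained by thickening $K(\beta)$. Two edges $p,q$ of the same column form a simple closed curve $c_{pq}\subset S(\beta)$, which we call a \emph{bigon}.
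\end{construction}

\begin{lemma}\label{lemma:bigons}
\begin{enumerate}
\item If $p,q,r$ are distinct edges of one column, then $c_{pq}$ and $c_{qr}$ meet once, and $c_{pr}=T_{c_{pq}}^{\pm1}(c_{qr})$ for one choice of sign.
\item Two bigons in adjacent columns meet once if their edges alternate in $\beta$. Two bigons without a common edge are disjoint if their edges do not alternate, or if they have no common vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges $p,q,r$ have the same cyclic order at both ends, so they thicken to a one-holed torus. Its three bigons have homology classes $p-q$, $q-r$ and $p-r$, which gives (1). Bigons without a common edge can meet only at a common vertex, and they cross there exactly when their edges alternate. This gives (2).
\end{proof}

Call a set of isotopy classes of curves \emph{closed} if it contains $T_c^{\pm1}(c')$ whenever it contains $c$ and $c'$. By (S1), the vanishing cycles form a closed set. Let $\V(\beta)$ be the smallest closed set containing the bigons. By Lemma~\ref{lemma:bigons}(1),
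\begin{equation}\label{eq:transitive}
\text{a closed set which contains $c_{pq}$ and $c_{qr}$ also contains $c_{pr}$.}
\end{equation}

\begin{lemma}\label{lemma:moves}
Up to homeomorphism, the pair $(S(\beta),\V(\beta))$ depends only on the element of $B_m$ represented by $\beta$, and is unchanged by cyclic rotation of $\beta$.
\end{lemma}

\begin{proof}
By Garside's theorem \cite{Gar}, positive words which are equal in $B_m$ are connected through positive words by the defining relations. Rotating a word or commuting distant generators does not change the ribbon graph. It remains to compare $\alpha\,\sigma_j\sigma_{j+1}\sigma_j$ with $\alpha\,\sigma_{j+1}\sigma_j\sigma_{j+1}$.

Name the last three edges $p,q,r$ in the first word and $q,r,p$ in the second. Let $L,M,R$ list the edges of $\alpha$ at the vertices $j,j+1,j+2$. The cyclic orders at these vertices are
\[
(L,p,r),\ (M,p,q,r),\ (R,q)\qquad\text{and}\qquad (L,r),\ (M,q,r,p),\ (R,q,p).
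\]
In both cases, contracting $q$ and $r$ leaves one vertex with cyclic order $(M,p,R,L,p)$. This identifies the two surfaces. It matches the bigons which avoid $p$, and it matches $c_{pr}$ on the first surface with $c_{pq}$ on the second, since both become the loop $p$. By \eqref{eq:transitive}, it matches the two closed sets.
\end{proof}

\subsection{The braid of a singularity}
A loop of $m$-point configurations in $\C$, starting at a configuration with distinct real parts, defines an element of $B_m$. To spell it for a generic loop, write $\sigma_j^{\pm1}$ whenever the $j$th and $(j+1)$st real parts cross. The sign is positive if the difference of the two points is turning counterclockwise. The exponent sum is the winding number of the discriminant.

For the rest of this section, let $f$ be as in \eqref{eq:f}, and let $\nu\ge1$ be an integer such that every $\psi_k$ is $O(x^\nu)$. One can always take $\nu=1$. On the circle $x=\epsilon e^{i\theta}$ we regard the $\psi_k$ as smooth functions of $\theta\in\R$.

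\begin{lemma}\label{lemma:twist}
For small $\epsilon$, each $\arg(\psi_k-\psi_l)$ has positive derivative in $\theta$. For small $\theta_0>0$, the braid traced by the $\psi_k$ over $[\theta_0,\theta_0+2\pi]$ is $\Delta_m^{2\nu}\gamma$, with $\gamma$ positive or trivial. Its exponent sum is $N$.
\end{lemma}

\begin{proof}
The argument of a Puiseux series of order $\kappa$ has derivative $\kappa+o(1)$ as $\epsilon\to0$. This proves the first claim, and the last is the definition of $N$.

Put $\zeta_k=\psi_k/x^\nu$. The values $\zeta_k(0)$ are real. So each difference $\zeta_k-\zeta_l$ either stays close to a nonzero real number, and causes no crossing, or has positive order, and turns counterclockwise. Hence the braid $\gamma$ of the $\zeta_k$ has only positive crossings. For the same reason, when $\theta_0$ is small, the configuration of the $\zeta_k$ at $\theta_0$ has distinct real parts and keeps them while it is rotated through the angle $\nu\theta_0$. Multiplying the loop by $e^{i\nu\theta}$ therefore multiplies $\gamma$ by $\nu$ full twists.
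\end{proof}

We next deform $f$ so that the real parts of this braid become the real points of the curve. Put $I=[-2\epsilon,2\epsilon]$.

\begin{lemma}\label{lemma:deform}
For small $\epsilon$ there is a real polynomial $F$, monic of degree $m$ in $y$ and tending to $f$ as $\epsilon\to0$, with the following properties.
\begin{enumerate}
\item For $x\in I$, the roots $h_1(x)\le\dots\le h_m(x)$ of $F(x,\cdot)$ are real and at most double. For $x\in D\setminus I$, the roots are simple.
\item Near a double root $(x_0,y_0)$ there are holomorphic coordinates $(x,w)$ in which $F=v(x)+w^2$, with $v$ real on the real axis. The zero of $v$ at $x_0$ is double if $x_0$ is interior to $I$ (a \emph{node}), and simple if $x_0$ is an endpoint (a \emph{fold}).
\item Travel along $I$ from right to left and back, writing $\sigma_j$ whenever $h_j=h_{j+1}$, so that each node gives two letters and each fold gives one. After a cyclic rotation, the resulting word $\beta$ represents $\Delta_m^{2\nu}\gamma$. It has length $N$.
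\end{enumerate}
\end{lemma}

\begin{proof}
For a branch \eqref{eq:branch}, set $\rho=\epsilon^{1/n}$. Let $P_d$ be the rescaled Chebyshev polynomial defined by $P_d(\tau+\rho^2/\tau)=\tau^d+(\rho^2/\tau)^d$. It is real and monic, and tends to $t^d$ as $\epsilon\to0$. Replace the parametrization by
\[
X(t)=P_n(t),\qquad Y(t)=\sum_d a_dP_d(t)+Q(t),
\]
where $Q$ is a very small real quadratic polynomial, chosen generically for each branch. Let $F$ be the product over the branches of $\prod_{X(t)=x}(y-Y(t))$. This is a real polynomial of bounded degree which tends to $f$.

If $|\tau|=\rho$, then $P_d(2\re\tau)=2\re\tau^d$. So for $x=2\epsilon\cos\theta$, the solutions of $X(t)=x$ are the real numbers $t=2\re\tau$ with $\tau^n=\epsilon e^{i\theta}$. They are distinct for $\theta\notin\pi\Z$, and otherwise they coincide at most in pairs. Let $y_1(\theta),\dots,y_m(\theta)$ be the corresponding roots $Y(t)$ of $F(x,\cdot)$. They are real, and for $Q=0$ we have
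\[
y_k=2\re\psi_k .
\]
A quadratic takes arbitrary values at three points. So for generic $Q$, no three of the $y_k$ agree when $\theta\notin\pi\Z$, and two agree at $\theta\in\pi\Z$ only if they come from the same point of the same branch. Thus the roots over $I$ are at most double.

The functions $\frac12y_k+i\im\psi_k$ are $C^1$-close to the $\psi_k$. They trace the same braid, and their differences still turn counterclockwise. Hence every zero of $y_k-y_l$ is simple and is a positive crossing. With Lemma~\ref{lemma:twist}, this proves (3).

The discriminant $\prod_{k\ne l}(y_k-y_l)$ of $F$ now has $2N$ zeros in $\theta\in\R/2\pi\Z$, hence $N$ zeros in $x\in I$, counted with multiplicity. By Rouch\'e's theorem it has no others in $D$. This completes (1).

The normal form in (2) is the Morse lemma with parameter, $v(x)$ being the critical value of $F(x,\cdot)$ near $y_0$. The two nearby roots are $w=\pm\sqrt{-v}$, so $v$ is a unit times $(y_k-y_l)^2$ and has a double zero in $\theta$. The claim follows from $x=2\epsilon\cos\theta$.
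\end{proof}

For example, the cusp deforms to $x=t^2-2\epsilon$, $y=t^3-3\epsilon t$. There is a fold at $x=-2\epsilon$ and a node at $x=\epsilon$, and $\beta=\sigma_1^3$.

\subsection{From the braid to the Milnor fiber}

\begin{proposition}\label{prop:model}
Let $\beta$ be the word of Lemma~\ref{lemma:deform}. There is a homeomorphism $S(\beta)\cong\Sigma(f)$ under which every curve of $\V(\beta)$ is a vanishing cycle. In particular $\mu=N-m+1$.
\end{proposition}

\begin{proof}
Let $C_\lambda=\{F=\lambda\}\cap(D\times\C)$. For $|\lambda|=\eta$ small, this is a Milnor fiber.

\emph{The surface.} For $x\in I$, the polynomial $F(x,\cdot)$ has $m-1$ distinct real critical points. Let $v_1(x),\dots,v_{m-1}(x)$ be the critical values, taken in the order of these points. They are real, and $v_j$ vanishes exactly where $h_j=h_{j+1}$. The critical points cut $\R$ into $m$ intervals. Since there are no other critical values, the inverse of $F(x,\cdot)$ on the $k$th interval extends over the closed upper half-plane. This gives continuous functions $h_k(x,\lambda)$ for $x\in I$ and $\im\lambda\ge0$, with $h_k(x,0)=h_k(x)$.

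Let $|\lambda|=\eta$ and $\im\lambda>0$. The graphs of the $h_k(\cdot,\lambda)$ are $m$ disjoint lifts $I_1,\dots,I_m\subset C_\lambda$ of $I$. The projection $C_\lambda\to D$ ramifies only near the double roots of $F$, where it has the form $w^2=\lambda-v_j(x)$. Near such a zero $x_0$ of $v_j$, the set $v_j^{-1}([0,\lambda])$ consists of short arcs from $x_0$ to the branch points. Call them \emph{spokes}. They meet the real axis only at $x_0$. A fold has one spoke. A node has two, which leave in opposite directions, so that one lies above $I$ and one below. Over each spoke lies an arc of $C_\lambda$ joining $I_j$ to $I_{j+1}$.

Retract $D$ onto the union of $I$ and the spokes, and lift the retraction. This shows that $C_\lambda$ is a regular neighborhood of the union of these arcs and the $I_k$. A circuit around $I$ meets the spokes in the order of the letters of $\beta$, so collapsing each $I_k$ to a vertex gives $K(\beta)$. (Double roots with the same $x_0$ lie on different components of the cover near $x_0$, and each component is retracted using its own spokes. Their letters commute, and their order does not affect $K(\beta)$.) Thus $C_\lambda\cong S(\beta)$, continuously in $\lambda$, and $\mu=N-m+1$.

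\emph{The critical points.} Two consecutive zeros $x_1<x_2$ of $v_j$ in $I$ bound a region
\[
\Omega=\{(x,y)\in\R^2 : x_1<x<x_2,\ h_j(x)<y<h_{j+1}(x)\}.
\]
The function $F$ vanishes on $\partial\Omega$ and nowhere in $\Omega$, so it has an extremum in $\Omega$. If the $j$th column has $\delta$ nodes and $\delta'$ folds, then it has $2\delta+\delta'$ edges and $\delta+\delta'-1$ regions. So in each column, the nodes and regions together number one less than the edges. In all they number $N-(m-1)=\mu$. By (S2), each region contains exactly one critical point of $F$, and this point is nondegenerate.

\emph{The bigons.} The two edges coming from a node form a bigon which shrinks to that node as $\lambda\to0$. It is therefore a vanishing cycle.

Now let $\Omega$ be as above, and let $\lambda_0=\pm\eta$ have the sign of $F$ on $\Omega$. The level curves of $F$ in $\Omega$ are circles which shrink to the extremum, so the oval $O=\Omega\cap C_{\lambda_0}$ is a vanishing cycle. It is the union of the graphs of $h_j(\cdot,\lambda_0)$ and $h_{j+1}(\cdot,\lambda_0)$ over the interval $[x_1',x_2']\subset(x_1,x_2)$ on which $|v_j|\ge\eta$. Let $\lambda$ tend to $\lambda_0$ along the upper half of the circle $|\lambda|=\eta$. One spoke at $x_1$ converges to $[x_1,x_1']$, and one spoke at $x_2$ converges to $[x_2',x_2]$. The bigon on these two edges converges uniformly to a loop consisting of $O$ and four tails over these two short intervals, each traversed out and back. So this bigon is the parallel transport of $O$, and is a vanishing cycle.

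These two kinds of bigon connect all the edges of each column. By \eqref{eq:transitive} every bigon is a vanishing cycle, and hence so is every curve of $\V(\beta)$.
\end{proof}

\section{Framings and assemblages}\label{section:framings}

\subsection{The generating criterion}
Let $S$ be a compact oriented surface with boundary. A \emph{relative framing} $\phi$ is a nowhere-vanishing vector field on $S$, up to homotopy rel $\partial S$ through such fields. Its stabilizer in $\Mod(S)$ is written $\Mod(S)[\phi]$. For an oriented simple closed curve $c$, let $\phi(c)$ be the winding number of its tangent vector relative to the field.

\begin{definition}\label{def:assemblage}
A sequence of simple closed curves $c_1,\dots,c_\ell$ on $S$ is an \emph{assemblage} if the following hold for some $k\le\ell$.
\begin{enumerate}
\item The curves $c_1,\dots,c_k$ meet pairwise at most once, their intersection graph is a tree containing the Dynkin diagram $E_6$, and a regular neighborhood $S_k$ of their union (the \emph{core}) has genus at least $5$.
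\item For $k\le j<\ell$, the curve $c_{j+1}$ meets $S_j$ in a single arc, which does not separate $S_j$. Here $S_{j+1}$ is a regular neighborhood of $S_j\cup c_{j+1}$.
\item $S_\ell=S$, up to a collar of the boundary.
\end{enumerate}
\end{definition}

Such a sequence is an $h$-assemblage of type $E$ with $h\ge5$, in the language of \cite{CS}.

\begin{theorem}[Calderon--Salter {\cite[Theorem B]{CS}}]\label{theorem:CS}
Let $c_1,\dots,c_\ell$ be an assemblage on $S$, and let $\phi$ be a relative framing with $\phi(c_j)=0$ for all $j$. Then $T_{c_1},\dots,T_{c_\ell}$ generate $\Mod(S)[\phi]$.
\end{theorem}

\subsection{The Hamiltonian framing}
The following reduction is the one made in \cite{PCS}.

\begin{lemma}\label{lemma:reduce}
If $\Sigma(f)$ has an assemblage of vanishing cycles, then $\Gamma_f=\Mod(\Sigma(f))[\phi]$.
\end{lemma}

\begin{proof}
The Hamiltonian field of $f_s$ is tangent to $f_s^{-1}(0)$ and vanishes only at its singular points. Collars of the boundaries of the fibers form a bundle over the whole ball $V_f$, and the monodromy is made to fix the boundary by trivializing this bundle. Since $V_f$ is contractible, the fields can be homotoped within the collars so that along the boundary they do not depend on $s$. Transport around a loop in $V_f\setminus\Disc$ then gives a homotopy rel boundary from the field on $\Sigma(f)$ to its pullback by the monodromy. Hence $\Gamma_f\le\Mod(\Sigma(f))[\phi]$.

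Near a node, choose coordinates in which the function is $z_1z_2$. The Hamiltonian field is a nowhere-vanishing multiple of $(z_1,-z_2)$ on a ball, and the vanishing cycle $|z_1|=|z_2|$ is an orbit of $i(z_1,-z_2)$. So its winding number is zero. Winding numbers are constant under transport, so $\phi(c)=0$ for every vanishing cycle $c$. Theorem~\ref{theorem:CS} and (S1) now give the opposite inclusion.
\end{proof}

\section{Finding the core}\label{section:core}

Call a word $\beta$ \emph{good} if $\V(\beta)$ contains an assemblage on $S(\beta)$. By Lemma~\ref{lemma:moves}, this is a property of the braid represented by $\beta$, and it is preserved by cyclic rotation.

The \emph{tripod} $(l_1,l_2,l_3)$ is the tree with one central vertex and three legs, which have $l_1$, $l_2$ and $l_3$ further vertices. Thus $E_6$ is the tripod $(2,2,1)$.

\begin{lemma}\label{lemma:core}
The word $\sigma_1^7\sigma_2\sigma_1^2\sigma_2^2$ is good. So is the word
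\[
\sigma_1^{k_1+3}\,\sigma_3^{k_3+3}\,\sigma_2\,\sigma_1\sigma_3\,\sigma_2^{k_2+2}
\]
whenever $(k_1,k_2,k_3)$ is a permutation of $(1,1,0)$ or of $(3,0,0)$.
\end{lemma}

\begin{proof}
A \emph{brick} is a bigon formed by two successive edges of a column. The bricks form a basis of $H_1(S(\beta);\Z)$, and their intersections are given by Lemma~\ref{lemma:bigons}. In particular, those of each column form a chain.

In the first word the chains have lengths $8$ and $2$. The only other intersection is between the seventh brick of column $1$ and the first brick of column $2$. The intersection graph is the tripod $(6,2,1)$.

In the second word, columns $1,2,3$ have chains of lengths $k_1+3$, $k_2+2$, $k_3+3$. The first brick of column $2$ meets the last brick of column $1$ and the last brick of column $3$, and there are no other intersections. The graph is the tripod $(k_1+3,k_3+3,k_2+1)$. Up to the order of the legs, this is $(4,4,1)$, $(4,3,2)$, $(6,3,1)$ or $(4,3,3)$.

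Since the graph is a tree, the bricks also form a basis for the first homology of a regular neighborhood of their union. The inclusion of this neighborhood in $S(\beta)$ is thus a homology isomorphism, so its complement is a collar.

Each of our tripods contains $E_6$. Each has a leg of odd length, and so has $1+\sum_j\lfloor l_j/2\rfloor=5$ disjoint edges. On the ten bricks at the ends of these edges, the intersection form has Pfaffian $\pm1$, because a forest has at most one perfect matching. So the genus is at least $5$, and the bricks form an assemblage.
\end{proof}

\section{Attaching the remaining letters}\label{section:attach}

\subsection{Insertion}

\begin{lemma}\label{lemma:insert}
Let $\beta$ be a good word on $k$ strands. Each of the following operations gives a good word $\beta'$.
\begin{enumerate}
\item Insert, in any position, a letter which already occurs at least twice.
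\item Insert two copies of the new letter $\sigma_k$, so that they alternate with two copies of $\sigma_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $S(\beta')$ is $S(\beta)$ with one handle attached, and $\V(\beta)\subset\V(\beta')$. (In (2), the first new edge only adds a leaf to the graph, which does not change the surface.) Let $c$ be a bigon through this handle. It meets $S(\beta)$ in a single arc. By Lemma~\ref{lemma:bigons} it meets some bigon of $\beta$ exactly once, so the arc does not separate $S(\beta)$. Append $c$ to an assemblage for $\beta$.
\end{proof}

\begin{proposition}\label{prop:twists}
The braids $\Delta_3^4\sigma_j$ in $B_3$ are good. The braids $\Delta_4^2\sigma_j^3$ and $\Delta_4^2\sigma_j\sigma_k$ in $B_4$, for $j\ne k$, are good.
\end{proposition}

\begin{proof}
In $B_3$ we have $\Delta_3^2=\sigma_1^2\sigma_2\sigma_1^2\sigma_2=\sigma_2\sigma_1^2\sigma_2\sigma_1^2$. Hence
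\begin{equation}\label{eq:three}
\Delta_3^4\,\sigma_1=\sigma_1^3\,\sigma_2\,\sigma_1^2\,\sigma_2^2\,\sigma_1^2\,\underline{\sigma_2}\,\sigma_1^2 .
\end{equation}
In $B_4$, put $u=\sigma_1\sigma_3$. The half twist $\Delta_4=u\sigma_2u\sigma_2=\sigma_2u\sigma_2u$ commutes with $\sigma_2$. Hence
\begin{equation}\label{eq:four}
\Delta_4^2\,\sigma_1^{k_1}\sigma_3^{k_3}\sigma_2^{k_2}
=\sigma_1^{k_1}\sigma_3^{k_3}\,\Delta_4\,\sigma_2^{k_2}\,\Delta_4
=\sigma_1^{k_1}\sigma_3^{k_3}\,u\,\sigma_2\,u\,\sigma_2^{k_2+2}\,u\,\underline{\sigma_2}\,u .
\end{equation}
In \eqref{eq:three} and \eqref{eq:four}, delete the underlined letter and rotate the final $\sigma_1^4$ or $u^2$ to the front. The results are the words of Lemma~\ref{lemma:core}. By Lemma~\ref{lemma:insert}(1), the left-hand sides are good for the exponents listed there.

This leaves $\Delta_3^4\sigma_2$, which follows by numbering the strands backwards, and $\Delta_4^2\sigma_2\sigma_k$, which is a rotation of $\sigma_k\Delta_4^2\sigma_2=\Delta_4^2\sigma_k\sigma_2$.
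\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}}
By Lemma~\ref{lemma:reduce}, it suffices to find an assemblage of vanishing cycles. By (S3) we may take $f$ as in \eqref{eq:f}. By Proposition~\ref{prop:model}, it is then enough to show that $\beta=\Delta_m^{2\nu}\gamma$ is good. We have $m\ge3$, since $f$ is not of type $A_n$. The number $b$ of branches is the number of cycles of the permutation of $\beta$. Every generator occurs at least twice in $(\sigma_1\cdots\sigma_{m-1})^m$, so by Lemma~\ref{lemma:insert}(1) we are free to discard any letters of $\gamma$.

\para{Multiplicity $3$} Subtract from $y$ the mean of the three roots, which is a real polynomial in $x$. This preserves the form \eqref{eq:branch} and gives $f=y^3+A(x)y+B(x)$. As $f$ is not of type $D_n$, its cubic part is $y^3$, so $\ord A\ge3$ and $\ord B\ge4$. If $\ord A=3$ or $\ord B\le5$, then $N=\ord(4A^3+27B^2)\le10$ and $\mu\le8$, which contradicts $g\ge5$. So $\ord A\ge4$ and $\ord B\ge6$. The roots are then $O(x^2)$, and we can take $\nu=2$. If $\gamma$ were trivial we would have $\mu=10$ and $b=3$, so $g=4$ by \eqref{eq:mu}. Hence $\gamma$ contains a letter, and $\beta$ is good by Proposition~\ref{prop:twists}.

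\para{Multiplicity $4$} Take $\nu=1$. If $\gamma=\sigma_j^k$ with $k\le2$, then $\mu=9+k\le11$ and $b\ge3$, so $g\le4$ by \eqref{eq:mu}. Hence $\gamma$ contains two different letters or three equal ones, and $\beta$ is good by Proposition~\ref{prop:twists}.

\para{Multiplicity at least $5$} Take $\nu=1$. The word $(\sigma_1\sigma_2\sigma_3)^m$ begins with $\Delta_4^2\sigma_1\sigma_2$, so it is good. If $(\sigma_1\cdots\sigma_{k-1})^m$ is good, then so is $(\sigma_1\cdots\sigma_k)^m$: insert the first two copies of $\sigma_k$ by Lemma~\ref{lemma:insert}(2), and the others by Lemma~\ref{lemma:insert}(1). By induction $\Delta_m^2$ is good, and hence so is $\beta$. \qed

\end{document}
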